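# An elementary proof of the Hadžić–Rein stability theorem, without the smallness assumption

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hadžić and Rein proved global existence and nonlinear stability for small, spherically symmetric, dynamically accessible perturbations of isotropic steady states of the gravitational relativistic Vlasov–Poisson system. We give a short, self-contained proof that uses neither linearization nor compactness. It rests on the fact that the volume of the phase-space box $\{|x|\le r,\ |v|\le p\}$ depends only on the product $rp$. The proof gives an explicit constant, applies to perturbations of any size, and needs only continuity and monotonicity of the steady profile.

## 1. Introduction

### 1.1. The Hadžić–Rein theorem

Put $\gamma(p)=\sqrt{1+p^2}$ for $p\ge0$, and $\gamma(v)=\gamma(|v|)$ for $v\in\mathbb R^3$. The system is
$$
\partial_tf+\frac{v}{\gamma(v)}\cdot\nabla_xf-\nabla U_f\cdot\nabla_vf=0,\qquad U_f=-\frac1{|x|}*\rho_f,\qquad \rho_f=\int f\,dv .
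$$

A *state* is a nonnegative $f\in C_c(\mathbb R^6)$ with $f(Ax,Av)=f(x,v)$ for all $A\in SO(3)$. For a state,
$$
\nabla U_f(x)=m_f(|x|)\frac{x}{|x|^3},\qquad\text{where } m_f(r)=\int_{|x|\le r}\rho_f\,dx .
$$
Its energy is $H=K-W$, where
$$
K(f)=\iint\gamma(v)f\,dv\,dx,\qquad W(f)=\frac1{8\pi}\|\nabla U_f\|_2^2=\frac12\int_0^\infty m_f(a)^2\,\frac{da}{a^2}.
$$

A *solution* on $[0,T)$ is a jointly continuous family of states $f(t)$, with supports bounded locally uniformly in $t$, that is constant along the characteristics
$$
\dot x=v/\gamma(v),\qquad \dot v=-\nabla U_{f(t)}(x).
$$
This is the notion used in [HR, §4], where the data need not be $C^1$ at the boundary of their support. The characteristic flow is $C^1$ (see Section 3), so $C^1$ regularity is propagated wherever the datum has it.

We fix a steady state $f_0$, with associated functions $\rho_0,U_0,m_0$. As in [HR], it is spherically symmetric. We assume only the following.

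**(A)** $f_0$ is a nonzero state of the form $f_0=\phi(E)$, where $E=\gamma(v)+U_0(x)$ and $\phi:\mathbb R\to[0,\infty)$ is continuous and nonincreasing.

Hadžić and Rein assume in addition that $\phi$ vanishes on some $[E_0,\infty)$, that $\phi\in C^2$ and $\phi'<0$ on $(-\infty,E_0)$, that $\liminf_{E\uparrow E_0}\phi'(E)>-\infty$, and that $\phi(-\infty)=\infty$. Their perturbation class $\mathcal D$ consists of the functions $f_0\circ\Theta$, where $\Theta$ is a measure-preserving $C^1$ diffeomorphism of $\mathbb R^6$ that commutes with rotations and preserves $|x\times v|$. With $\Phi(u)=-\int_0^u\phi^{-1}$, their distance is
$$
d(f,f_0)=\iint\big[\Phi(f)-\Phi(f_0)+E(f-f_0)\big]\,dv\,dx+B(f),
$$
where
$$
B(f)=\frac1{8\pi}\|\nabla U_f-\nabla U_0\|_2^2=\frac12\int_0^\infty\big(m_f(a)-m_0(a)\big)^2\,\frac{da}{a^2}.
$$

**Theorem ([HR, Theorem 2.2]).** *Under these assumptions there are $\delta,C>0$ such that, for every $\mathring f\in\mathcal D$ with $d(\mathring f,f_0)<\delta$, the solution with $f(0)=\mathring f$ is global and satisfies $d(f(t),f_0)\le C\,d(\mathring f,f_0)$ for all $t\ge0$.*

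Global existence is a substantial part of this statement, because solutions of negative energy blow up in finite time [GS].

### 1.2. Previously known proofs

The proof in [HR] follows Guo and Rein [GR] and argues by contradiction. Weak compactness produces a direction in which the second variation of the energy–Casimir functional is nonpositive. This direction is written as a Poisson bracket by integrating along particle orbits, which requires bounds on their periods. After truncation and mollification, it contradicts an Antonov-type inequality.

For the nonrelativistic system, Guo and Lin [GL] treated the King model by duality. Lemou, Méhats and Raphaël [LMR2, LMR3] treated general decreasing profiles by rearranging with respect to the particle energy, and Lemou [L] gave a quantitative version of their local result.

For the relativistic system, [LMR1] proves stability of constrained minimizers under a subcriticality condition. The most general result I know is that of Rigault [R], who adapted [LMR3] to prove qualitative orbital stability of decreasing isotropic states. His perturbations are small, but need not be symmetric or equimeasurable with $f_0$. His proof expands a reduced functional to second order, proves an Antonov-type inequality for its Hessian, and concludes by compactness.

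All proofs known to me for general $\phi$ thus establish a linearized inequality and then transfer it to a small neighbourhood of $f_0$.

### 1.3. What is new

Write $|S|$ for the Lebesgue measure of $S$. Let $\mathcal R$ be the set of states equimeasurable with $f_0$:
$$
|\{f>s\}|=|\{f_0>s\}|\qquad\text{for all }s>0 .
$$
Then $\mathcal D\subset\mathcal R$, and on $\mathcal R$ the two $\Phi$-terms in $d$ cancel. Expanding the square in $W$ and using $\Delta U_f=4\pi\rho_f$ gives $H(f)-H(f_0)=\iint E(f-f_0)-B(f)$. Hence
$$
d(f,f_0)=\iint E(f-f_0)\,dv\,dx+B(f)=H(f)-H(f_0)+2B(f),\qquad f\in\mathcal R. \tag{1}
$$
Under (A) alone we take (1) as the definition of $d$. Let $\Gamma$ be the maximum of $\gamma(v)$ on $\operatorname{supp}f_0$.

**Theorem 1.** *Assume (A). For every $f\in\mathcal R$,*
$$
B(f)\le18\,\Gamma^2\big(H(f)-H(f_0)\big).
$$

**Theorem 2.** *Assume (A). For every $\mathring f\in\mathcal R$ there is a unique global solution with $f(0)=\mathring f$. Its momentum support is bounded uniformly in time, and*
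$$
d(f(t),f_0)\le(1+36\,\Gamma^2)\,d(\mathring f,f_0)\qquad\text{for all }t\ge0 .
$$

Theorem 2 contains the Hadžić–Rein theorem, with $\delta=\infty$ and an explicit $C$. To my knowledge, both the proof and the removal of smallness are new. We do not treat the dynamics of nonsymmetric or nonequimeasurable perturbations.

The idea is as follows. Suppose a shell of a level set of $f_0$ is moved from radius $r$ to radius $r/\lambda$. The gain in gravitational energy is at most linear in $\lambda$. Conservation of phase-space volume forces the corresponding momenta to be multiplied by at least $\lambda$, at a cost that is strictly convex in $\lambda$. The linear terms cancel because $f_0$ is steady.

Section 2 carries this out and replaces the whole stability analysis of [HR, §3]. Section 3 proves the existence statements, including local existence, which is only sketched in [HR]. No result from the kinetic literature is assumed.

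Several ingredients have precedents. Comparing energies one level set at a time is classical; see [LMR3] and the physics literature cited there. Calvez, Carrillo and Hoffmann [CCH] used radial monotone transport to show that stationary states of aggregation–diffusion energies are global minimizers. Section 3 streamlines arguments going back to Batt [B] and Glassey and Schaeffer [GS].

## 2. Proof of Theorem 1

Since $U_0'=m_0/r^2\ge0$, the density $\rho_0(r)=\int\phi(\gamma(v)+U_0(r))\,dv$ is nonincreasing. It is not identically zero, so
$$
m_0(r)>0\ \text{ for }r>0,\qquad\text{and}\qquad m_0(r)/r^3\ \text{ is nonincreasing}. \tag{2}
$$

For $\lambda>0$ put
$$
j(\lambda)=\frac{(\lambda-1)^2}{\max(1,\lambda)}.
$$
We use the convexity of $\gamma$ in the form
$$
\gamma(\lambda p)-\gamma(p)\ \ge\ \Big(\lambda-1+\frac{j(\lambda)}{2\Gamma^2}\Big)\,p\gamma'(p)\qquad\text{whenever }\gamma(p)\le\Gamma. \tag{3}
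$$
To check this, let $\alpha=\gamma(\lambda p)\gamma(p)$ and $\beta=1+\lambda p^2$. Then $\alpha^2-\beta^2=(\lambda-1)^2p^2$ and $\beta\le\alpha\le\max(1,\lambda)\Gamma^2$. Since $p\gamma'(p)=p^2/\gamma(p)$,
$$
\gamma(\lambda p)-\gamma(p)-(\lambda-1)p\gamma'(p)=\frac{\alpha-\beta}{\gamma(p)}=\frac{(\lambda-1)^2}{\alpha+\beta}\,p\gamma'(p),
$$
which gives (3).

### Step 1. The kinetic energy of one level set

Fix $f\in\mathcal R$ and $0<s<\max f_0$. The bounded sets $\Omega_0=\{f_0>s\}$ and $\Omega=\{f>s\}$ have the same volume $V>0$. By (A), $\Omega_0=\{E<e\}$ for some $e\in\mathbb R$. Thus
$$
\Omega_0=\{|x|<r_*,\ |v|<p(|x|)\},\qquad\text{where }\ \gamma(p(r))+U_0(r)=e .
$$
The function $p$ is continuous and strictly decreasing on $[0,r_*]$, is $C^1$ on $(0,r_*)$, and vanishes at $r_*$. Also $\gamma(p)\le\Gamma$.

Let $\omega=(4\pi/3)^2$, so that a box $\{|x|\le r,\ |v|<q\}$ has volume $\omega r^3q^3$. For $0<r<r_*$ define
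$$
\begin{aligned}
n(r)&=|\Omega_0\cap\{|x|\le r\}|=3\omega\int_0^r a^2p(a)^3\,da,\\
N(r)&=|\Omega_0\cap\{|v|\ge p(r)\}|=n(r)-\omega r^3p(r)^3 .
\end{aligned}
$$
Both functions increase continuously from $0$ to $V$. We have $n'=3\omega r^2p^3$, $N'=-3\omega r^3p^2p'$ and $\gamma'(p)p'=-m_0/r^2$. Therefore
$$
p\gamma'(p)\,dN=\frac{m_0(r)}{r}\,dn. \tag{4}
$$

Let $R=R(r)>0$ be the least radius with $|\Omega\cap\{|x|\le R\}|=n(r)$, and put $\lambda=r/R$. For $a>0$,
$$
R(r)\le a\iff n(r)\le|\Omega\cap\{|x|\le a\}|,\qquad\text{so}\qquad\int_{\{R\le a\}}dn=|\Omega\cap\{|x|\le a\}|. \tag{5}
$$

The key observation is the following. The set $\Omega\cap\{|x|\le R\}$ has volume $n(r)$. The part of it where $|v|<\lambda p$ lies in a box of volume $\omega R^3(\lambda p)^3=\omega r^3p^3$. Hence
$$
|\Omega\cap\{|v|\ge\lambda(r)p(r)\}|\ \ge\ n(r)-\omega r^3p(r)^3=N(r). \tag{6}
$$

Let $q>0$. By (6), every $r$ with $\lambda(r)p(r)\ge q$ satisfies $N(r)\le|\Omega\cap\{|v|\ge q\}|$. Consequently
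$$
\int_{\{\lambda p\ge q\}}dN\le|\Omega\cap\{|v|\ge q\}| .
$$
Multiply by $\gamma'(q)$, integrate over $q>0$, and add $\gamma(0)V$ to both sides. This gives $\int\gamma(\lambda p)\,dN\le\iint_\Omega\gamma(v)$. By the definition of $N$, we also have $\int\gamma(p)\,dN=\iint_{\Omega_0}\gamma(v)$. Subtracting, and using (3) and (4),
$$
\iint_\Omega\gamma(v)\,dv\,dx-\iint_{\Omega_0}\gamma(v)\,dv\,dx\ \ge\ \int_0^{r_*}\Big(\lambda-1+\frac{j(\lambda)}{2\Gamma^2}\Big)\frac{m_0(r)}r\,dn. \tag{7}
$$

### Step 2. The total energy

Now let $s$ vary, and write $n_s$ for the function $n$ of Step 1. On the set of pairs $(r,s)$ with $0<s<\max f_0$ and $0<r<r_*(s)$, define the measure $d\mu=n_s'(r)\,dr\,ds$. We regard $r$, $R$, $\lambda$ and
$$
y:=m_0(r)
$$
as functions on this set. The equivalence in (5) shows that $R$ is measurable. The layer-cake formula $f=\int_0^\infty\mathbf 1_{\{f>s\}}\,ds$ and (5) give
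$$
\mu(r\le a)=m_0(a),\qquad\mu(R\le a)=m_f(a). \tag{8}
$$
In particular $\mu$ is finite. The integrand in (7) is bounded below, so we may integrate (7) over $s$:
$$
K(f)-K(f_0)\ \ge\ \int\Big(\lambda-1+\frac{j(\lambda)}{2\Gamma^2}\Big)\frac yr\,d\mu. \tag{9}
$$
This also shows that $\lambda y/r$ is $\mu$-integrable.

By (8), $m_0$ is the distribution function of $r$, and it is continuous. Hence the distribution of $y$ under $\mu$ is Lebesgue measure on $[0,\|f_0\|_1]$.

We use the following form of the bathtub principle twice. If $w\ge0$ and $\mu(w\le\tau)\le\kappa\tau$ for all $\tau>0$, then every measurable set $S$ satisfies
$$
\int_Sw\,d\mu=\int_0^\infty\mu(S\cap\{w>\tau\})\,d\tau\ \ge\ \int_0^\infty(\mu(S)-\kappa\tau)_+\,d\tau=\frac{\mu(S)^2}{2\kappa}. \tag{10}
$$

Taking $w=y$, $\kappa=1$ and $S=\{R\le a\}$, we get
$$
\tfrac12m_f(a)^2\le\int_{\{R\le a\}}y\,d\mu,\qquad\text{while}\qquad\tfrac12m_0(a)^2=\int_0^a m_0\,dm_0=\int_{\{r\le a\}}y\,d\mu .
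$$
Integrating both relations against $da/a^2$ gives
$$
W(f)-W(f_0)\le\int\Big(\frac yR-\frac yr\Big)d\mu=\int(\lambda-1)\frac yr\,d\mu .
$$
When we subtract this from (9), the linear terms cancel:
$$
H(f)-H(f_0)\ \ge\ \frac1{2\Gamma^2}\int j(\lambda)\,\frac yr\,d\mu. \tag{11}
$$

### Step 3. The remainder controls the field

Fix $a>0$ and put $b=m_0(a)$. Let
$$
S_a=\{\min(r,R)\le a<\max(r,R)\},\qquad w_a=\min(y,|y-b|).
$$
The set $S_a$ is the symmetric difference of $\{r\le a\}$ and $\{R\le a\}$, so $|m_f(a)-m_0(a)|\le\mu(S_a)$ by (8). Moreover $\mu(w_a\le\tau)\le3\tau$. Hence (10) gives
$$
\tfrac12\big(m_f(a)-m_0(a)\big)^2\le3\int_{S_a}w_a\,d\mu. \tag{12}
$$

We claim that $w_a\le3y\,|j'(z)|$, where $z=r/a$.

- If $z\le1$, then $z^3b\le y\le b$ by (2). Since $\max(y,b-y)\ge b/2$,
$$
w_a\le2y(1-y/b)\le2y(1-z^3)\le6y(1-z)=3y\,|j'(z)| .
$$
- If $z>1$, then $z^{-3}y\le b\le y$ by (2), so
$$
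w_a\le y(1-z^{-3})\le3y(1-z^{-1})\le3y(1-z^{-2})=3y\,|j'(z)| .
$$

Insert this bound in (12), integrate against $da/a^2$, and substitute $z=r/a$. Since $j$ is monotone on each side of $1$ and $j(1)=0$,
$$
B(f)\le9\int y\int_{\min(r,R)}^{\max(r,R)}|j'(r/a)|\,\frac{da}{a^2}\,d\mu=9\int j(\lambda)\,\frac yr\,d\mu .
$$
Together with (11), this proves Theorem 1. ∎

## 3. Proof of Theorem 2

For a state $f$, the Hessian $D^2U_f$ has the eigenvalues $m_f/r^3$ (twice) and $4\pi\rho_f-2m_f/r^3$. All three tend to $4\pi\rho_f(0)/3$ as $r\to0$, and $0\le m_f/r^3\le\frac{4\pi}3\|\rho_f\|_\infty$. Hence $U_f\in C^2$ and
$$
|\nabla U_f|\le\|f\|_1+4\pi\|\rho_f\|_\infty,\qquad|D^2U_f|\le4\pi\|\rho_f\|_\infty. \tag{13}
$$
Along a solution, $D^2U_f$ is jointly continuous in $(t,x)$, so the characteristic flow is $C^1$. The flow preserves measure because its vector field is divergence free. Thus $f(t)$ is equimeasurable with $f(0)$.

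In the next two lemmas, $\mathring f$ is any nonzero state, and $|v|\le P_0$ on its support.

**Lemma 3.** *There is a unique solution with $f(0)=\mathring f$ on a maximal interval $[0,T)$, and it conserves $H$. If its momentum support stays bounded on $[0,T)$, then $T=\infty$.*

*Proof.* Put
$$
\Lambda=\tfrac{4\pi}3\|\mathring f\|_\infty(P_0+1)^3,\qquad L=1+\|\mathring f\|_1+4\pi\Lambda,
$$
and let $0<\tau\le1/(3L)$. Let $\mathcal X$ be the set of continuous, rotation-equivariant fields $F:[0,\tau]\times\mathbb R^3\to\mathbb R^3$ that are bounded by $L$ and $L$-Lipschitz in $x$. This set is complete in the supremum norm.

For $F\in\mathcal X$, let $Z_F(t)$ be the measure-preserving flow of $\dot x=v/\gamma(v)$, $\dot v=-F$, and put $f_F(t)=\mathring f\circ Z_F(t)^{-1}$. This is a state with $|v|\le P_0+1$ on its support, so its spatial density is at most $\Lambda$. By (13), the field $\mathcal TF:=\nabla U_{f_F}$ belongs to $\mathcal X$.

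For $F,G\in\mathcal X$, Gronwall's inequality gives
$$
|Z_F-Z_G|\le\tau\exp(L\tau)\|F-G\|_\infty\le2\tau\|F-G\|_\infty=:\varepsilon .
$$
A particle that $Z_F(t)$ places in $\{|x|\le r-\varepsilon\}$ is therefore placed in $\{|x|\le r\}$ by $Z_G(t)$. Hence, at each time,
$$
m_{f_F}(r)-m_{f_G}(r)\le m_{f_F}(r)-m_{f_F}\big((r-\varepsilon)_+\big)\le4\pi\Lambda r^2\varepsilon .
$$
The same holds with $F$ and $G$ exchanged, so
$$
\|\mathcal TF-\mathcal TG\|_\infty\le4\pi\Lambda\varepsilon\le\tfrac23\|F-G\|_\infty .
$$

The fixed point of $\mathcal T$ gives a solution. Conversely, by (13), the field of any solution lies in $\mathcal X$ for small $\tau$ and is a fixed point. This proves uniqueness. The time step $1/(3L)$ depends only on the momentum bound and the conserved norms $\|f\|_1$ and $\|f\|_\infty$, which proves the continuation statement.

For the energy, let $k_\eta(x)=(|x|^2+\eta^2)^{-1/2}$ and $W_\eta=\frac12\int(k_\eta*\rho_f)\rho_f\,dx$. Write $K$ and $W_\eta$ as integrals over the initial points of characteristics and differentiate:
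$$
\dot K=-\iint\frac v{\gamma(v)}\cdot\nabla U_f\;f\,dv\,dx,\qquad\dot W_\eta=\iint\frac v{\gamma(v)}\cdot(\nabla k_\eta*\rho_f)\,f\,dv\,dx .
$$
On compact time intervals $\rho_f$ is bounded and has bounded support, and $|\nabla k_\eta|\le|x|^{-2}$. As $\eta\to0$, it follows that $W_\eta\to W$ and that $\nabla k_\eta*\rho_f\to-\nabla U_f$ pointwise and boundedly. Integrating in time and letting $\eta\to0$ shows that $K-W$ is constant. ∎

**Lemma 4.** *If $K(f(t))\le K_*$ on $[0,T)$, then the momentum support stays bounded on $[0,T)$.*

*Proof.* Fix $T'<T$, and let $P$ be the supremum of $|v|$ over the supports of $f(t)$ for $t\le T'$. Write $m=m_{f(t)}$ and $c=\omega\|\mathring f\|_\infty+K_*$. Splitting the momentum integral at $|v|=r^{-3/4}$ gives $m(r)\le cr^{3/4}$. Also $m(r)\le cP^3r^3$. Define
$$
\bar m(r)=c\min(r^{3/4},P^3r^3),\qquad\Psi(r)=\int_r^\infty\bar m(a)\,\frac{da}{a^2}.
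$$
Since $m\le\bar m$ and $\bar m$ is increasing,
$$
m(r)/r\le\Psi(r)\le\Psi(0)=\tfrac92\,cP^{1/3}.
$$

Follow a characteristic in the support on $[0,T']$, and put $r=|x|$ and $g=\gamma(v)$. Then
$$
\dot g=-\frac{m}{r^3}\,\frac{x\cdot v}{g},\qquad\frac d{dt}(x\cdot v)=g-\frac1g-\frac mr\ \ge\ g-1-\Psi(0), \tag{14}
$$
where the terms containing $m$ are zero at $x=0$.

Suppose $x\cdot v<0$ at a time $t_1>0$. Let $t_0\ge0$ be minimal such that $x\cdot v<0$ on $(t_0,t_1]$. On this interval $r>0$ and $\dot r<0$, so
$$
\frac d{dt}\big(g-\Psi(r)\big)=\frac{\bar m-m}{r^2}\,\dot r\le0 .
$$
Thus $g(t_1)\le g(t_0)+\Psi(0)$. If $t_0=0$, then $g(t_0)\le\gamma(P_0)$. If $t_0>0$, then $x\cdot v$ vanishes at $t_0$ and has nonpositive derivative there, so $g(t_0)\le1+\Psi(0)$ by (14). In both cases
$$
g(t_1)\le\gamma(P_0)+2\Psi(0).
$$

Whenever $g$ exceeds this bound, we therefore have $x\cdot v\ge0$, and then $\dot g\le0$ by (14). Since $g$ starts below the bound, it never exceeds it. Hence
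$$
P\le\gamma(P_0)+9cP^{1/3},
$$
which bounds $P$ independently of $T'$. ∎

*Proof of Theorem 2.* Let $\mathring f\in\mathcal R$, and let $f$ be the maximal solution from Lemma 3. Then $f(t)\in\mathcal R$ and $H(f(t))=H(\mathring f)$ for $t<T$. By (1) and Theorem 1,
$$
d(f(t),f_0)\le(1+36\Gamma^2)\big(H(\mathring f)-H(f_0)\big)\le(1+36\Gamma^2)\,d(\mathring f,f_0).
$$
Since $W(f)\le2W(f_0)+2B(f)$, Theorem 1 also gives
$$
K(f(t))\le H(\mathring f)+2W(f_0)+36\Gamma^2\big(H(\mathring f)-H(f_0)\big).
$$
By Lemma 4 the momentum support is bounded on $[0,T)$, and by Lemma 3, $T=\infty$. ∎

**Remark (the nonrelativistic system).** Apart from (3), Section 2 uses only that $\gamma$ is $C^1$ and unbounded, with $\gamma'>0$ on $(0,\infty)$. For $\gamma(p)=p^2/2$, inequality (3) holds for all $p$ with $\Gamma$ replaced by $1$. Theorem 1 therefore holds for the nonrelativistic Vlasov–Poisson energy with the universal constant $18$.
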